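\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\oo}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cvx}{\operatorname{Cvx}}
\newcommand{\lc}{\operatorname{LC}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pr}{\operatorname{Pr}}
\newcommand{\gr}{\operatorname{Gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Riesz theorem for log-concave functions without continuity assumptions}
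\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotem proved that a linear and increasing functional on log-concave functions, with values in $(-\infty,\infty]$, is represented by a pair of measures, provided that it is non-degenerate and continuous along increasing sequences.

We classify such functionals with neither assumption. Our main result is that a functional obeys Rotem's formula (on a suitable subspace) wherever it is finite if and only if it is Borel measurable there. Every failure of the formula produces a non-zero finitely additive measure on $\NN$ which vanishes on finite sets, so it is consistent with $\mathrm{ZF}+\mathrm{DC}$ that the formula never fails. With the axiom of choice, every functional splits uniquely into an integral part and a singular part, and is locally a unique mixture of limits along ultrafilters.

As an application we characterize the first variations of the integral.
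\end{abstract}

\maketitle

\section{Introduction}

By the Riesz representation theorem, the positive linear functionals on the continuous functions on a compact space are the integrals against Radon measures. Its counterpart in convex geometry goes back to Alexandrov \cite{Ale}; see \cite[Theorem 1.2]{Rot}.

\begin{thm}
A real functional on the compact convex subsets of $\RR^n$ which is Minkowski linear and increasing has the form $K\mapsto\int_{\Sph}h_K\dd\nu$ for a unique finite Borel measure $\nu$.
\end{thm}

Here $h_K(x)=\sup_{y\in K}\ip xy$, and all measures in this paper are non-negative.

We are interested in the same question for functions. Let $\cvx_n$ be the class of lower semi-continuous convex functions $\phi:\RR^n\to(-\infty,\infty]$ with $\phi\not\equiv\infty$, and let $\lc_n=\{e^{-\phi}:\phi\in\cvx_n\}$. The support and the support function of $f\in\lc_n$ are
\[
K_f=\overline{\{f>0\}},\qquad h_f(x)=\sup_{y\in\RR^n}\big(\ip xy+\log f(y)\big).
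\]
The map $f\mapsto h_f$ is an order isomorphism from $\lc_n$ onto $\cvx_n$. The (closed) sup-convolution $\star$ and the dilation $\cdot$ are characterized by $h_{(\alpha\cdot f)\star(\beta\cdot g)}=\alpha h_f+\beta h_g$ for $\alpha,\beta>0$. This combination is defined in $\lc_n$ exactly when $h_f+h_g\not\equiv\infty$. A functional $F:\lc_n\to(-\infty,\infty]$ is \emph{linear} if
\[
F\big((\alpha\cdot f)\star(\beta\cdot g)\big)=\alpha F(f)+\beta F(g)
\]
whenever the combination is defined, and \emph{increasing} if $f\le g$ implies $F(f)\le F(g)$. We always exclude $F\equiv\infty$. The main theorem of Rotem's paper \cite[Theorem 1.8]{Rot} reads as follows.

\begin{thm}[Rotem]\label{thm:rotem}
Suppose $F:\lc_n\to(-\infty,\infty]$ is linear and increasing, and that
\begin{enumerate}
\item[(a)] $F(f_0)<\infty$ for some $f_0$ with $\int f_0>0$;
\item[(b)] $F(f_i)\to F(f)$ whenever $f_i\uparrow f$ pointwise in $\lc_n$.
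\end{enumerate}
Then $F(f)=\int_{\RR^n}h_f\dd\mu+\int_{\Sph}h_{K_f}\dd\nu$ for a unique pair of finite Borel measures, where $\mu$ has a finite first moment.
\end{thm}

Examples in \cite{Rot} show that neither assumption can simply be deleted. Later work identified the first variation of the integral as a functional of this form \cite{Rot2} and determined the pairs $(\mu,\nu)$ which arise in that way \cite{FR}. To our knowledge, the functionals which violate (a) or (b) have not been described. Our goal is to describe all of them.

Assumption (a) is the easy one. Without it, the formula holds on a subspace.

\begin{defn}
Let $V\subseteq\RR^n$ be a linear subspace and $z\in V^\perp$. Let $\mu$ be a finite Borel measure on $V$ with a finite first moment, and $\nu$ a finite Borel measure on $\Sph\cap V$. The \emph{Riesz functional} with these data is
\begin{equation}\label{eq:riesz}
R(f)=\int_Vh_f\dd\mu+\int_{\Sph\cap V}h_{K_f}\dd\nu+h_{K_f}(z)
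\end{equation}
if $K_f$ lies in a translate of $V$, and $R(f)=\infty$ otherwise.
\end{defn}

\begin{thm}\label{thm:degenerate}
Riesz functionals are linear and increasing and satisfy \textup{(b)}. For every linear and increasing $F:\lc_n\to(-\infty,\infty]$ there are unique data $(V,z,\mu,\nu)$ whose Riesz functional $R_F$ agrees with $F$ on compactly supported functions. Moreover $F\ge R_F$, and $F=R_F$ if and only if $F$ satisfies \textup{(b)}.
\end{thm}

There are two known ways to violate (b). The first is to declare a functional infinite outside a smaller class. Call $\DD\subseteq\lc_n$ an \emph{ideal} if it contains all functions supported at one point, is closed under the combinations $(\alpha\cdot f)\star(\beta\cdot g)$ whenever they are defined, and contains every $f\in\lc_n$ which lies below one of its members. The compactly supported, the sub-Gaussian and the bounded functions are examples. The class $\DD_F=\{f:F(f)<\infty\}$ is always an ideal, and setting a functional equal to $\infty$ outside an ideal keeps it linear and increasing. So the real question is whether $F=R_F$ wherever $F$ is finite.

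The second way shows that this can fail: \cite[Example 5.5]{Rot} considers limits such as $\lim_{\mathcal U}h_f(k\theta)/k^2$ along a free ultrafilter $\mathcal U$. Our main theorem says that no measurable example exists. We equip $\lc_n$ with the $\sigma$-algebra generated by the maps $f\mapsto\max_Bf$, where $B$ is a closed ball. This is the Borel $\sigma$-algebra of epi-convergence of $-\log f$. Subsets of $\lc_n$ carry the trace $\sigma$-algebra, and $2^\NN$ is the space of subsets of $\NN=\{1,2,\dots\}$ with the product topology.

\begin{thm}\label{thm:main}
Let $F:\lc_n\to(-\infty,\infty]$ be linear and increasing. The following are equivalent:
\begin{enumerate}
\item $F(f)=R_F(f)$ whenever $F(f)<\infty$.
\item The restriction of $F$ to $\DD_F$ is measurable.
\item For every Borel measurable map $A\mapsto f_A$ from $2^\NN$ to $\DD_F$, the function $A\mapsto F(f_A)$ has the Baire property.
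\end{enumerate}
In particular, the measurable linear and increasing functionals on $\lc_n$ are exactly those which equal a Riesz functional on a measurable ideal and $\infty$ outside it.
\end{thm}

This gives a Riesz theorem on every ideal at once. For instance, on the functions satisfying $f\le Ce^{-c|x|^2}$ for some $C,c>0$, the real-valued measurable, linear and increasing functionals are exactly $\int h_f\dd\mu$ with $\int(1+|x|^2)\dd\mu<\infty$.

The proof also determines the status of statement (1) with no hypothesis at all. By a \emph{diffuse charge} we mean a non-zero finitely additive $\kappa:2^\NN\to[0,\infty)$ which vanishes on finite sets. Write $\mathrm{ZF}+\mathrm{DC}$ for set theory with dependent choice in place of the axiom of choice.

\begin{thm}\label{thm:choice}
Fix $n\ge1$. In $\mathrm{ZF}+\mathrm{DC}$, there is a linear and increasing $F:\lc_n\to(-\infty,\infty]$ which differs from $R_F$ somewhere on $\DD_F$ if and only if there is a diffuse charge. Hence, if $\mathrm{ZF}$ is consistent, it is consistent with $\mathrm{ZF}+\mathrm{DC}$ that every linear and increasing functional is given by \eqref{eq:riesz} wherever it is finite.
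\end{thm}

Under the axiom of choice the remaining functionals exist, and by Theorem \ref{thm:choice} no description of them can be fully explicit. They can nevertheless be classified. Lemma \ref{lem:reduce} below reduces the problem to the case $F(\oo_{B_2^n})<\infty$, where $B_2^n$ is the unit ball. Call a linear and increasing $F_s:\DD\to\RR$ \emph{singular} if the only measurable, linear and increasing $H:\DD\to\RR$ for which $F_s-H$ is increasing is $H=0$. A \emph{weight} is a function $w\in\cvx_n$ with $w\ge1+|x|$.

\begin{thm}\label{thm:general}
Let $F:\lc_n\to(-\infty,\infty]$ be linear and increasing, with $F(\oo_{B_2^n})<\infty$.
\begin{enumerate}
\item There are unique finite Borel measures $\mu$, with a finite first moment, and $\nu$, and a unique singular $F_s:\DD_F\to\RR$, such that
\[
F(f)=\int_{\RR^n}h_f\dd\mu+\int_{\Sph}h_{K_f}\dd\nu+F_s(f)\qquad\text{for all }f\in\DD_F.
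\]
\item For every weight $w=h_g$ with $g\in\DD_F$ there is a unique Radon measure $\sigma_w$ on the compact space $\Xi_w$ of ultrafilter limits $\xi(\phi)=\lim_{\mathcal U}\phi(x_k)/w(x_k)$ such that
\[
F(f)=\int_{\Xi_w}\xi(h_f)\dd\sigma_w(\xi)\qquad\text{whenever }h_f\le Cw\text{ for some }C>0.
\]
The map $F\mapsto(\DD_F,(\sigma_w))$ is a bijection onto the pairs consisting of an ideal containing $\oo_{B_2^n}$ and a family of Radon measures satisfying the compatibility condition \eqref{eq:compatible}.
\end{enumerate}
\end{thm}

Part (1) is an analogue of the Yosida--Hewitt decomposition \cite{YH} and relies on Theorem \ref{thm:main}. Part (2) is a soft argument in the spirit of Kakutani's representation of vector lattices \cite{Kak}.

The model for Theorem \ref{thm:main} is Christensen's theorem that a Borel measurable finitely additive measure on $\NN$ is countably additive; see \cite{Chr}. Measurability also replaces continuity in Knoerr's recent work on valuations on polytopes \cite{Kno}. Christensen's theorem does not apply directly, because a convex function cannot be cut into disjointly supported convex pieces. Indeed, $h_{K_f}(\theta)$ is a measurable functional which depends only on the behavior of $h_f$ at infinity, and we have to show that there are no further functionals of this kind. The discontinuities of $h_f$ on the boundary of its domain are an equally serious obstacle, as Example \ref{ex:bounded} shows. Both are handled by a separation result for slices of a convex set, Proposition \ref{prop:slices}, which is the main new ingredient.

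Section \ref{sec:degenerate} proves Theorem \ref{thm:degenerate}. Section \ref{sec:slices} contains the separation result, which we use in Section \ref{sec:measurable} to prove Theorems \ref{thm:main} and \ref{thm:choice}. Theorem \ref{thm:general} is proved in Section \ref{sec:general}. Section \ref{sec:surface} gives the application to surface area measures.

\section{The degenerate cases}\label{sec:degenerate}

It is convenient to work with convex functions. We identify $f\in\lc_n$ with $\phi=h_f\in\cvx_n$, and write $F(\phi)$ for $F(f)$ and $\overline\phi$ for $h_{K_f}$. Linearity now refers to pointwise operations. Functions supported at one point become affine functions, and $\oo_{B_2^n}$ becomes $|x|$. Compactly supported functions become the class $\cvx_n^\ell$ of all $\phi\in\cvx_n$ with $\phi\le C(1+|x|)$ for some $C$.

\begin{lem}\label{lem:ideal}
If $F$ is linear and increasing then $\DD_F$ is an ideal. Conversely, a linear and increasing functional on an ideal $\DD$ remains so when extended by $\infty$ to $\cvx_n$.
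\end{lem}

\begin{proof}
If $F(\phi)<\infty$, then $F(\phi)=F(\phi)+F(0)$ gives $F(0)=0$. For affine $\ell$ we get $F(\ell)+F(-\ell)=0$, so $\ell\in\DD_F$. The other properties of an ideal are clear.

For the converse it suffices to show that $\alpha\phi+\beta\psi\in\DD$ implies $\phi\in\DD$. Choose an affine $\ell\le\psi$. Then $\alpha\phi+\beta\ell\in\DD$, and $\phi$ is a positive combination of this function and $-\ell$.
\end{proof}

Let $\pr_V$ be the orthogonal projection onto a subspace $V$. The set $K_f$ lies in a translate of $V$ if and only if $h_f=\psi\circ\pr_V+\ip p\cdot$ with $\psi\in\cvx(V)$ and $p\in V^\perp$. In this case $\psi$ and $p$ are unique and $K_f\subseteq p+V$. These functions form an ideal, which we denote by $\DD^V$.

\begin{lem}\label{lem:reduce}
The linear and increasing functionals $F$ on $\cvx_n$ correspond bijectively to triples $(V,z,F_V)$, where $V$ is a subspace, $z\in V^\perp$, and $F_V$ is linear and increasing on $\cvx(V)$ with $F_V(|x|)<\infty$. The correspondence is
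\begin{equation}\label{eq:reduce}
F(\psi\circ\pr_V+\ip p\cdot)=F_V(\psi)+\ip pz,\qquad F=\infty\text{ outside }\DD^V.
\end{equation}
\end{lem}

\begin{proof}
Given $F$, put $V=\{v:F(|\ip v\cdot|)<\infty\}$. This is a subspace by the triangle inequality. Suppose $F(f)<\infty$ and $f(p),f(q)>0$. Then for some constant $c$,
\[
h_f\ge\max\{\ip p\cdot,\ip q\cdot\}-c=\tfrac12|\ip{p-q}\cdot|+\tfrac12\ip{p+q}\cdot-c,
\]
so $p-q\in V$. Hence $\DD_F\subseteq\DD^V$. The map $p\mapsto F(\ip p\cdot)$ is a linear form on $V^\perp$, which defines $z$. Put $F_V(\psi)=F(\psi\circ\pr_V)$. Then \eqref{eq:reduce} holds. Also $F_V(|x|)<\infty$, since $|\pr_Vx|\le\sum_i|\ip{e_i}x|$ for an orthonormal basis $(e_i)$ of $V$.

Conversely, comparable members of $\DD^V$ have the same $p$. So by Lemma \ref{lem:ideal} every triple defines a linear and increasing functional through \eqref{eq:reduce}, and the construction above recovers the triple.
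\end{proof}

As in Alexandrov's argument, we next pass to differences of convex functions. For a weight $w$, let $\cvx_w$ be the class of $\phi\in\cvx_n$ with $\phi\le Cw$ for some $C>0$. Fix a countable dense subset $\Omega_w$ of the relative interior of $\dom w=\{w<\infty\}$, and consider the following space of functions on $\Omega_w$:
\[
E_w=\{(\phi-\psi)/w:\ \phi,\psi\in\cvx_w\}.
\]

\begin{lem}\label{lem:lattice}
$E_w$ is a vector lattice of bounded functions containing the constants. If $F:\cvx_w\to\RR$ is linear and increasing, then $J((\phi-\psi)/w)=F(\phi)-F(\psi)$ defines a positive linear functional on $E_w$.
\end{lem}

\begin{proof}
Every $\phi\in\cvx_w$ has an affine minorant, so $\phi/w$ is bounded. The lattice property follows from $(\phi-\psi)^+=\max\{\phi,\psi\}-\psi$.

It remains to show that $\phi\le\psi$ on $\Omega_w$ implies $F(\phi)\le F(\psi)$. Members of $\cvx_w$ are continuous on the relative interior of $\dom w$ and along every closed segment in $\dom w$ \cite[Theorem 10.1 and Corollary 7.5.1]{Roc}. Hence $\phi\le\psi$ on $\dom w$, and so $\phi+w\le\psi+w$ on $\RR^n$. Apply $F$ and cancel $F(w)$.
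\end{proof}

The case $w=1+|x|$ gives \cite[Theorem 5.3]{Rot}. We include a short proof, using the compactification of $\RR^n$ which also appears in \cite{FR}.

\begin{prop}[Rotem]\label{prop:linear}
Every linear and increasing $F:\cvx_n^\ell\to\RR$ has the form $F(\phi)=\int\phi\dd\mu+\int\overline\phi\dd\nu$ for a unique pair $(\mu,\nu)$ as in Theorem \ref{thm:rotem}.
\end{prop}

\begin{proof}
Identify $\RR^n\sqcup\Sph$ with the closed unit ball by sending $x\in\RR^n$ to $x/(1+|x|)$. A function $\phi\in\cvx_n^\ell$ is Lipschitz, and $\phi(t\theta)/t\to\overline\phi(\theta)$ uniformly on $\Sph$ \cite[Propositions 4.2 and 4.5]{Rot}. So $\phi/(1+|x|)$ extends continuously to the ball, with boundary values $\overline\phi$. Affine $\phi$ already separate points. By the Stone--Weierstrass theorem $E_{1+|x|}$ is dense in the continuous functions, so $J$ is represented by a unique measure $\tau$. Take $\mu=(1+|x|)^{-1}\tau|_{\RR^n}$ and $\nu=\tau|_{\Sph}$.
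\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degenerate}]
The map $\phi\mapsto\overline\phi$ is linear and increasing, and $h_{K_f}(z)=\ip pz$ when $K_f\subseteq p+V$. So a Riesz functional $R$ is linear and increasing by Lemma \ref{lem:reduce}.

Suppose $f_i\uparrow f$. Interchanging suprema gives $h_{f_i}\uparrow h_f$ and $h_{K_{f_i}}\uparrow h_{K_f}$. If $f\in\DD^V$, then $R(f_i)\to R(f)$ by monotone convergence, since affine minorants are integrable. Otherwise $f$ is positive at two points whose difference is not in $V$, and then $R(f_i)=\infty$ for large $i$. Thus $R$ satisfies (b).

Lemma \ref{lem:reduce}, and Proposition \ref{prop:linear} applied to $F_V$, give the existence and uniqueness of the data of $R_F$. Finally,
\begin{equation}\label{eq:truncate}
R_F(f)=\lim_{k\to\infty}R_F(f\oo_{kB_2^n})=\lim_{k\to\infty}F(f\oo_{kB_2^n})\le F(f),
\end{equation}
with equality if $F$ satisfies (b).
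\end{proof}

\section{Slices of convex sets at infinity}\label{sec:slices}

In this section $P\subseteq\RR^N$ is a non-empty closed convex set, and $X\subseteq\RR^N$ is a countable set such that
\begin{equation}\label{eq:setting}
1\le|x|\le2\quad\text{and}\quad\min_{y\in P}\ip xy=0\qquad\text{for all }x\in X.
\end{equation}
In our application $P$ will be the set of affine minorants of a weight. For $Q\subseteq P$ put $\Delta_Q(x)=\inf_{y\in Q}\ip xy$, with $\Delta_\emptyset=\infty$, and let $P_r=\{y\in P:|y|\le r\}$.

Let $J$ be a positive linear functional on a vector space $E$ of bounded functions on $X$. We assume that $E$ contains the constants and the functions $u_r=\min\{1,\Delta_{P_r}\}$, $r>0$. For $Y\subseteq X$ define
\[
m(Y)=\inf\{J(u):\ u\in E,\ u\ge\oo_Y\}.
\]
This set function is monotone and finitely subadditive.

The next result says that if bounded parts of $P$ do not suffice to approximate the minima in \eqref{eq:setting}, then $X$ contains infinitely many pieces on which the minimum can be approached independently.

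\begin{prop}\label{prop:slices}
Assume $\inf_rJ(u_r)>0$. Then there are $0<\eta\le\frac1{10}$, disjoint sets $X_j\subseteq X$ and sets $Q_j\subseteq P$, $j\in\NN$, such that:
\begin{enumerate}
\item $\Delta_{Q_j}\le2\eta$ on $X_j$, and $\Delta_{Q_j}\ge3\eta$ on $X_i$ for every $i\ne j$.
\item $\inf_jm\big(\bigcup_{i\ge j}X_i\big)>0$.
\end{enumerate}
\end{prop}

We need some notation for the proof. For $x\in X$ and $t\ge0$, consider a slice of $P$ and its distance from the origin:
\[
S_t(x)=\{y\in P:\ip xy\le t\},\qquad k_t(x)=\min\{|y|:y\in S_t(x)\}.
\]
Note that $k_t(x)$ is finite and non-increasing in $t$. Let $\gr_d$ be the compact space of $d$-dimensional subspaces of $\RR^N$, with the metric
\[
\|\pr_L-\pr_{L'}\|=\max\{\dist(v,L):\ v\in L',\ |v|=1\}.
\]
For $1\le d\le N$, the size of the smallest $d$-dimensional projection of the slice which contains the direction $x$ is
\[
a_d(x)=\min_{L\in\gr_d,\ L\ni x}\ \sup_{y\in S_1(x)}|\pr_Ly|\in[0,\infty].
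\]
The minimum exists by lower semi-continuity. Fix a minimizer $L_d(x)$. If $t\ge1$, $y\in S_t(x)$ and $y'\in S_0(x)$, then both $y'$ and $y'+(y-y')/t$ lie in $S_1(x)$. Therefore
\begin{equation}\label{eq:dilate}
|\pr_{L_d(x)}y|\le2t\,a_d(x)\qquad\text{for all }t\ge1,\ y\in S_t(x).
\end{equation}

The plan is to find a dimension $d$ in which the distance of a slice from the origin is controlled by $a_{d+1}$ but not by $a_d$. The pieces $X_j$ will be defined by the distance from $L_d(x)$ to a compact set of well-behaved subspaces.

\begin{proof}[Proof of Proposition \ref{prop:slices}]
Extending $J$ positively to a larger space can only decrease $m$. A bounded function $v\notin E$ can be adjoined by setting $J(v)=\inf\{J(u):u\in E,\ u\ge v\}$, and $J$ also extends to the uniform closure of its domain. Since $C(\gr_d)$ is separable, countably many such steps let us assume that $E$ contains $c\circ L_d$ for all $d$ and all $c\in C(\gr_d)$.

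\smallskip
\emph{Step 1: the choice of $d$.} A \emph{gauge} is a non-decreasing $g:[0,\infty]\to[0,\infty]$ with $g(t)=\infty$ exactly when $t=\infty$. Consider the statement
\begin{itemize}
\item[$(T_d)$] For all $0<\epsilon\le1$ and $\delta>0$ there is a gauge $g$ with $m\{k_\epsilon>g(a_d)\}<\delta$.
\end{itemize}
Since $k_\epsilon\le a_N$, statement $(T_N)$ is true. On the other hand $a_1\le1$, because $|x|\ge1$. So for every gauge $g$ and every $r>g(1)$ we have $u_r\le\epsilon+\oo_{\{k_\epsilon>g(a_1)\}}$. If $(T_1)$ were true, we would get $\inf_rJ(u_r)\le\epsilon J(1)+\delta$ for all $\epsilon$ and $\delta$, contrary to our assumption.

Hence there is $1\le d<N$ for which $(T_{d+1})$ is true and $(T_d)$ is false. Write $a=a_d$ and $L(x)=L_d(x)$. Fix $0<\epsilon\le1$ and $\delta>0$ with
\begin{equation}\label{eq:bad}
m\{k_\epsilon>G(a)\}\ge3\delta\qquad\text{for every gauge }G.
\end{equation}
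Put $\eta=\epsilon/10$, and choose a gauge $g$ with $m\{k_\eta>g(a_{d+1})\}<\delta$. Increasing $g$, we may assume $g(t)\ge t+1$.

\smallskip
\emph{Step 2: a compact set of subspaces.} Let $\lambda$ be the Borel measure on $\gr_d$ representing the positive functional $c\mapsto J(c\circ L)$. Its total mass is $J(1)\ge3\delta$. For $r,k\in\NN$ with $P_k\neq\emptyset$, let $U_{r,k}$ be the set of $M\in\gr_d$ for which some $y\in P$ satisfies
\[
|\pr_My|<r\quad\text{and}\quad\min_{y'\in P_k}|\pr_M(y-y')|>\eta.
\]
This set is open. For fixed $r$ the sets $U_{r,k}$ decrease to $\emptyset$, because a bounded subset of $\pr_MP$ contains a finite $\eta$-net. Choose $k(r)$ with $\lambda(U_{r,k(r)})<2^{-r}\delta$, and put $\KK=\gr_d\setminus\bigcup_rU_{r,k(r)}$. Then $\KK$ is compact and $\lambda(\gr_d\setminus\KK)<\delta$, so $\KK\ne\emptyset$. By construction there is a gauge $G_0$ such that for all $M\in\KK$ and $y\in P$ some $y'\in P$ satisfies
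\begin{equation}\label{eq:lift}
|y'|\le G_0(|\pr_My|)\quad\text{and}\quad|\pr_M(y-y')|\le\eta.
\end{equation}

Let $\rho(x)=\dist(L(x),\KK)\in[0,1]$. For every $t>0$,
\[
m\{\rho\ge t\}\le J(\min\{1,\rho/t\})\le\lambda(\gr_d\setminus\KK)<\delta.
\]
Define $G(t)=\max\{G_0(t+1),g(t^2)\}$ and
\[
X^*=\{x\in X:\ G(a(x))<k_\epsilon(x)\ \text{ and }\ k_\eta(x)\le g(a_{d+1}(x))\}.
\]
Note that $a$ is finite on $X^*$. By \eqref{eq:bad} and subadditivity,
\begin{equation}\label{eq:mass}
m(X^*\cap\{\rho<t\})\ge\delta\qquad\text{for all }t>0.
\end{equation}

We claim that
\begin{equation}\label{eq:rho}
\rho(x)\,k_{4\eta}(x)>\eta\qquad\text{for all }x\in X^*.
\end{equation}
Suppose this fails at $x$. Take $y\in S_{4\eta}(x)$ with $|y|=k_{4\eta}(x)$, and $M\in\KK$ at distance $\rho(x)$ from $L(x)$. Then $|\pr_My|\le a(x)+\eta$. So the point $y'$ given by \eqref{eq:lift} satisfies $|y'|\le G(a(x))<k_\epsilon(x)\le|y|$. Consequently
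\[
|\pr_{L(x)}(y-y')|\le\eta+2\rho(x)|y|\le3\eta.
\]
As $x\in L(x)$ and $|x|\le2$, we get $\ip x{y'}\le4\eta+6\eta=\epsilon$. This contradicts $|y'|<k_\epsilon(x)$, and \eqref{eq:rho} follows.

\smallskip
\emph{Step 3: a central point in each slice.} For $x\in X^*$ let $b(x)=\min\{a_{d+1}(x),k_\eta(x)\}<\infty$. Then
\begin{equation}\label{eq:b}
g(a(x)^2)<k_\epsilon(x)\le k_\eta(x)\le g(b(x)),
\end{equation}
so $a(x)^2<b(x)$, and in particular $b(x)>0$. For every $M\in\gr_{d+1}$ containing $x$ there is $y\in S_1(x)$ with $|\pr_My|>b(x)/2$. By compactness, a finite set of points $y$ serves all such $M$. From this set choose a basis $y_1,\dots,y_s$ of its span whose parallelepiped has maximal volume. By Cramer's rule, every point of the set is a combination of the $y_i$ with coefficients in $[-1,1]$. As $s\le N$, we conclude that
\begin{equation}\label{eq:wide}
\max_{1\le i\le s}|\pr_My_i|>\frac{b(x)}{2N}\qquad\text{for all }M\in\gr_{d+1}\text{ containing }x.
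\end{equation}
Take also $y_0\in S_\eta(x)$ with $|y_0|=k_\eta(x)$, and define
\[
y(x)=(1-\eta)y_0+\frac\eta s\sum_{i=1}^sy_i\in S_{2\eta}(x).
\]

Suppose $x'\in X^*$ satisfies $\ip{x'}{y(x)}\le3\eta$. We claim that, with $b=b(x)$ and $C=16N^2$,
\begin{equation}\label{eq:linked}
\min\{\rho(x),\rho(x')\}>\frac\eta{g(b)}\quad\text{and}\quad|\rho(x)-\rho(x')|\le\frac C{\sqrt b}.
\end{equation}
Since $\ip{x'}\cdot\ge0$ on $P$, we have $y_0\in S_{4\eta}(x')$ and $y_1,\dots,y_s\in S_{3N}(x')$. Hence both $k_{4\eta}(x)$ and $k_{4\eta}(x')$ are at most $|y_0|\le g(b)$, and \eqref{eq:rho} gives the first inequality.

Next, $g(a(x')^2)<k_\epsilon(x')\le k_{4\eta}(x')\le g(b)$, so $a(x')<\sqrt b$. By \eqref{eq:b} and \eqref{eq:dilate}, for $1\le i\le s$,
\[
|\pr_{L(x)}y_i|\le\sqrt b\quad\text{and}\quad|\pr_{L(x')}y_i|\le6N\sqrt b.
\]
Let $\theta\le1$ be the distance between $L(x)$ and $L(x')$. Then $|\rho(x)-\rho(x')|\le\theta$, so we may assume $\theta>0$. Choose a unit vector $v\in L(x')$ at distance $\theta$ from $L(x)$, and put $e=(v-\pr_{L(x)}v)/\theta$. This is a unit vector orthogonal to $L(x)$, and $|\ip e{y_i}|\le(6N+1)\sqrt b/\theta$. For $M=L(x)\oplus\RR e$ we therefore have $|\pr_My_i|\le8N\sqrt b/\theta$. Comparing with \eqref{eq:wide} gives $\theta\le C/\sqrt b$, which proves \eqref{eq:linked}.

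\smallskip
\emph{Step 4: the pieces.} Define $t_j\downarrow0$ by
\[
t_0=2,\qquad t_{j+1}=\min\Big\{\frac{t_j}2,\ \frac\eta{g(4C^2/t_j^2)}\Big\}.
\]
By \eqref{eq:rho}, the sets $Y_j=X^*\cap\{t_j\le\rho<t_{j-1}\}$, $j\in\NN$, partition $X^*$.

Suppose \eqref{eq:linked} holds and the larger of $\rho(x),\rho(x')$ is at least $t_j$. Then the smaller is at least $t_{j+1}$. Indeed, if it is less than $t_j/2$, the second inequality gives $b<4C^2/t_j^2$, and then the first inequality applies. It follows that
\[
\ip{x'}{y(x)}>3\eta\qquad\text{whenever }x\in Y_j,\ x'\in Y_i,\ |i-j|\ge2.
\]
By \eqref{eq:mass}, $m(\bigcup_{i\ge j}Y_i)\ge\delta$ for all $j$. By monotonicity and subadditivity, one of the sequences $X_j=Y_{2j}$ and $X_j=Y_{2j-1}$ satisfies $m(\bigcup_{i\ge j}X_i)\ge\delta/2$ for all $j$. Take this sequence, and put $Q_j=\{y(x):x\in X_j\}$.
\end{proof}

\section{Measurable linear functionals}\label{sec:measurable}

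By a \emph{test family} we mean a family of the form
\[
\phi_A=\sup_{j\in A}\psi_j\quad(A\subseteq\NN),\qquad\phi_\emptyset=0,
\]
where the $\psi_j\in\cvx_n$ are non-negative and $\phi_\NN\not\equiv\infty$.

\begin{lem}\label{lem:measurable}
Riesz functionals are measurable. For every test family, the map $A\mapsto f_A\in\lc_n$ defined by $h_{f_A}=\phi_A$ is Borel measurable.
\end{lem}

\begin{proof}
Let $B$ run over the closed balls with rational center and positive rational radius, and put $l_B(x)=\min_{y\in B}\ip xy$. Then
\[
h_f(x)=\sup_B\big(l_B(x)+\log\max_Bf\big),\qquad h_{K_f}(x)=\sup\{l_B(x):\max_Bf>0\}.
\]
Both are jointly measurable in $(f,x)$, so the integrals in \eqref{eq:riesz} are measurable in $f$. The set $\DD^V$ is measurable too: it is defined by $h_{K_f}(e)+h_{K_f}(-e)=0$ for $e$ in a basis of $V^\perp$.

For the second claim, $(A,x)\mapsto\phi_A(x)$ is lower semi-continuous, so $c_B(A)=\min_B\phi_A$ is Borel in $A$. By Legendre duality,
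\[
f_A(y)=\inf_xe^{\phi_A(x)-\ip xy}=\inf_Be^{c_B(A)-l_B(y)}.
\]
Enumerate the balls, starting with one which meets $\dom\phi_\NN$, and let $g_k(A,y)$ be the infimum over the first $k$ of them. It is finite, Borel in $A$ and continuous in $y$. For a closed ball $B'$, the functions $\max_{B'}g_k(A,\cdot)$ are thus Borel in $A$. By compactness they decrease to $\max_{B'}f_A$.
\end{proof}

We now translate Proposition \ref{prop:slices} into a statement about functionals.

\begin{prop}\label{prop:charge}
Let $F$ be linear and increasing on $\cvx_n$, and suppose $R_F(\phi)<F(\phi)<\infty$ for some $\phi$. Then there are a test family in $\DD_F$ and a diffuse charge $\kappa$ such that
\[
F(\phi_{A'})-F(\phi_A)\ge\kappa(A'\setminus A)\qquad\text{for all }A\subseteq A'\subseteq\NN.
\]
\end{prop}

\begin{proof}
By \eqref{eq:reduce}, $F_V$ satisfies the same hypothesis, and a test family for $F_V$ gives one for $F$ after composing with $\pr_V$. So we may assume $F(|x|)<\infty$. For large $C$ the function $w=\phi+C(1+|x|)$ is a weight, and $R_F(w)<F(w)<\infty$. Let $E=E_w$ and $J$ be as in Lemma \ref{lem:lattice}.

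Put $N=n+2$. To $y=(p,c,1)\in\RR^n\times\RR\times\RR$ associate the affine function $\ell_y=\ip p\cdot+c$, and let $P=\{y=(p,c,1):\ell_y\le w\}$. This set is closed and convex. Identify $\Omega_w$ with its image $X$ under the injective map
\[
x\mapsto\tilde x=\Big(-\frac x{w(x)},-\frac1{w(x)},1\Big),\qquad\text{for which}\quad\ip{\tilde x}y=1-\frac{\ell_y(x)}{w(x)}.
\]
Condition \eqref{eq:setting} holds, because $w\ge1+|x|$ and $w$ has a subgradient at every point of $\Omega_w$ \cite[Theorem 23.4]{Roc}. For $Q\subseteq P$ put $\psi_Q=\max\{0,\sup_{y\in Q}\ell_y\}$. Then $0\le\psi_Q\le w$ and
\[
\psi_Q/w=1-\min\{1,\Delta_Q\}\quad\text{on }X.
\]
As $\psi_{P_r}\in\cvx_n^\ell$, we have $u_r\in E$ and $J(u_r)=F(w)-R_F(\psi_{P_r})\ge F(w)-R_F(w)>0$.

Take $\eta$, $X_j$ and $Q_j$ from Proposition \ref{prop:slices}. Let $(\phi_A)$ be the test family generated by $\psi_j=\psi_{Q_j}$, and put $X_A=\bigcup_{j\in A}X_j$. Then $\phi_A\le w$, so $\phi_A\in\DD_F$, and
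\begin{equation}\label{eq:gap}
\phi_A/w\ge1-2\eta\ \text{ on }X_A,\qquad\phi_A/w\le1-3\eta\ \text{ on }X_{\NN\setminus A}.
\end{equation}
For $A\subseteq A'$ the function $(\phi_{A'}-\phi_A)/w\in E$ is non-negative, and is at least $\eta$ on $X_{A'\setminus A}$. Hence
\begin{equation}\label{eq:increment}
F(\phi_{A'})-F(\phi_A)\ge\eta\,m(X_{A'\setminus A}).
\end{equation}

We claim that $A\mapsto m(X_A)$ is finitely additive. Let $A$ and $A'$ be disjoint. By \eqref{eq:gap}, the function $v=\eta^{-1}(\phi_A/w-1+3\eta)^+\in E$ is at least $1$ on $X_A$ and vanishes on $X_{A'}$. If $u\in E$ and $u\ge\oo_{X_{A\cup A'}}$, then $\min\{u,v\}\ge\oo_{X_A}$ and $u-\min\{u,v\}\ge\oo_{X_{A'}}$. As $E$ is a lattice, $J(u)\ge m(X_A)+m(X_{A'})$. Together with subadditivity this proves the claim.

Finally put $\kappa(A)=\eta\lim_{j\to\infty}m(X_{A\cap[j,\infty)})$. This is finitely additive and vanishes on finite sets. It is non-zero by Proposition \ref{prop:slices}(2), and \eqref{eq:increment} gives the required inequality.
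\end{proof}

The last ingredient is a variant of Christensen's theorem. Its proof uses the description of comeager sets by blocks, familiar from Talagrand's work on filters \cite{Tal}.

\begin{lem}\label{lem:baire}
Let $\kappa$ be a diffuse charge. If $\Theta:2^\NN\to\RR$ satisfies $\Theta(A')-\Theta(A)\ge\kappa(A'\setminus A)$ for all $A\subseteq A'$, then $\Theta$ does not have the Baire property.
\end{lem}

\begin{proof}
Suppose it does, and put $c=\kappa(\NN)>0$. Some open interval of length $c/2$ has a non-meager preimage $T$, which is then comeager in a basic open set. So there are a finite initial segment $N_0\subseteq\NN$, a set $Z_0\subseteq N_0$, and dense open sets $U_1\supseteq U_2\supseteq\cdots$ in $2^\NN$, such that every $A\in\bigcap_iU_i$ with $A\cap N_0=Z_0$ lies in $T$.

Partition $\NN\setminus N_0$ into consecutive finite blocks $N_1,N_2,\dots$, and choose $Z_i\subseteq N_i$, so that $A\cap N_i=Z_i$ implies $A\in U_i$. To construct the $i$-th block, go through the finitely many possible traces of $A$ on the earlier blocks. For each of them, prolong the pattern built so far until it forces $A\in U_i$. This is possible as $U_i$ is open and dense.

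Let $Z=\bigcup_{i\ge0}Z_i$. One of the sets $N_1\cup N_3\cup\cdots$ and $N_2\cup N_4\cup\cdots$, say $W$, has $\kappa(W)\ge c/2$. Both $Z\cup W$ and $Z\setminus W$ agree with $Z$ on $N_0$ and on infinitely many blocks, so both lie in $T$. But $\Theta(Z\cup W)-\Theta(Z\setminus W)\ge c/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:measurable} shows that (1) implies (2). Borel functions have the Baire property, so (2) implies (3). If (1) fails then, since $F\ge R_F$, Proposition \ref{prop:charge} applies. By Lemmas \ref{lem:measurable} and \ref{lem:baire}, the test family it provides violates (3). The last assertion of the theorem now follows from Lemmas \ref{lem:ideal} and \ref{lem:measurable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:choice}]
All the arguments so far work in $\mathrm{ZF}+\mathrm{DC}$. Indeed, the set $X$ is countable, $J$ was extended by only countably many functions before taking a uniform closure, and the Riesz and Stone--Weierstrass theorems were used only on compact metric spaces. So if $F$ differs from $R_F$ somewhere on $\DD_F$, Proposition \ref{prop:charge} produces a diffuse charge.

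Conversely, let $\kappa$ be a diffuse charge and $\theta\in\Sph$. Following \cite[Example 5.5]{Rot}, put
\[
F(\phi)=\int_\NN\frac{\phi(k\theta)}{k^2}\dd\kappa(k)
\]
if $\phi\le C(1+|x|^2)$ for some $C$, in which case the integrand is bounded, and put $F(\phi)=\infty$ otherwise. By Lemma \ref{lem:ideal}, $F$ is linear and increasing. It vanishes on $\cvx_n^\ell$, so $R_F=0$, while $F(|x|^2)=\kappa(\NN)\in(0,\infty)$.

Shelah \cite{She} proved that if $\mathrm{ZF}$ is consistent, then so is $\mathrm{ZF}+\mathrm{DC}$ together with the statement that every subset of $2^\NN$ has the Baire property. In that theory there is no diffuse charge, by Lemma \ref{lem:baire} with $\Theta=\kappa$.
\end{proof}

\section{Non-measurable linear functionals}\label{sec:general}

We now use the axiom of choice freely. For a weight $w$, let $\Xi_w$ be the closure, in the product space $\RR^{\cvx_w}$, of the normalized evaluations $\phi\mapsto\phi(x)/w(x)$, $x\in\dom w$. It is compact, and its members are linear and increasing. By the continuity properties used in Lemma \ref{lem:lattice}, the evaluations at points of $\Omega_w$ are dense in it. So if the sequence $(x_k)$ lists $\Omega_w$, the members of $\Xi_w$ are exactly the functionals $\xi(\phi)=\lim_{\mathcal U}\phi(x_k)/w(x_k)$, where $\mathcal U$ is an ultrafilter on $\NN$.

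Let $w\le w'$ be weights. On the open set $\{\xi\in\Xi_{w'}:\xi(w)>0\}$ define $\pi(\xi)=\xi|_{\cvx_w}/\xi(w)$. This map is continuous and sends normalized evaluations to normalized evaluations, so it takes values in $\Xi_w$. The compatibility condition in Theorem \ref{thm:general} is
\begin{equation}\label{eq:compatible}
\sigma_w=\pi_\sharp\big(\xi(w)\dd\sigma_{w'}(\xi)\big)\qquad\text{for all weights }w\le w'\text{ in the ideal},
\end{equation}
where $\sharp$ denotes the push-forward.

\begin{proof}[Proof of Theorem \ref{thm:general}]
We start with part (2). The function $(\phi-\psi)/w\in E_w$ extends continuously to $\Xi_w$ as $\xi\mapsto\xi(\phi)-\xi(\psi)$. In this way $E_w$ becomes a sublattice of $C(\Xi_w)$ which contains the constants and separates points, so it is dense. By Lemma \ref{lem:lattice} and the Riesz theorem, the formula
\begin{equation}\label{eq:local}
F(\phi)=\int_{\Xi_w}\xi(\phi)\dd\sigma_w(\xi),\qquad\phi\in\cvx_w,
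\end{equation}
is an additive bijection between the real-valued linear and increasing functionals on $\cvx_w$ and the Radon measures on $\Xi_w$.

If $w\le w'$ and $\xi\in\Xi_{w'}$ satisfies $\xi(w)=0$, then $\xi$ vanishes on $\cvx_w$. Hence the right hand side of \eqref{eq:compatible} is a Radon measure which induces on $\cvx_w$ the same functional as $\sigma_{w'}$. So \eqref{eq:compatible} holds if and only if $\sigma_w$ and $\sigma_{w'}$ induce the same functional on $\cvx_w$. In particular, the family coming from $F$ is compatible.

Conversely, take an ideal $\DD\ni|x|$ and a compatible family. If $\phi\in\DD$, the weight $w_\phi=\max\{\phi,1+|x|\}$ lies in $\DD$, since $w_\phi\le\phi+C(1+|x|)$ for large $C$. We are thus forced to define $F$ on $\DD$ by \eqref{eq:local}, and to put $F=\infty$ elsewhere. The value does not depend on the weight: if $\phi\le Cw$ and $\phi\le Cw'$, compare both weights with the smaller weight $\max\{\phi/C,1+|x|\}$. If $\phi,\psi\in\DD$ and $\phi+\psi\not\equiv\infty$, then both lie in $\cvx_w$ for $w=w_\phi+w_\psi\in\DD$. So $F$ is linear and increasing on $\DD$, and by Lemma \ref{lem:ideal} on $\cvx_n$. This proves (2).

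For part (1), regard a pair $(\mu,\nu)$ as one finite measure $\tau$ on $\RR^n\sqcup\Sph$, as in the proof of Proposition \ref{prop:linear}. Write $R_\tau$ for its Riesz functional, and let $R_F=R_{\tau_0}$. Let $\mathcal M$ be the set of $\tau$ such that $R_\tau$ is finite on $\DD_F$ and $F-R_\tau$ is increasing there. By Proposition \ref{prop:linear}, every $\tau\in\mathcal M$ satisfies $\tau\le\tau_0$. Also, $R_\tau$ is finite on $\DD_F$ for every $\tau\le\tau_0$, since $R_F\le F$. We show that $\mathcal M$ has a largest element.

Fix a weight $w\in\DD_F$. Let $\sigma_w$ and $\sigma_w'$ represent $F$ and $R_F$ on $\cvx_w$, and let $H$ be the functional represented by the minimum $\sigma_w\wedge\sigma_w'$. For $\phi=h_f\in\cvx_w$, let $\phi_k\in\cvx_n^\ell$ be the support function of $f\oo_{kB_2^n}$, for $k$ large. Both $H$ and $R_F-H$ are increasing, so by \eqref{eq:truncate}
\[
0\le H(\phi)-H(\phi_k)\le R_F(\phi)-R_F(\phi_k)\to0.
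\]
Hence $H=R_{\tau_w}$ on $\cvx_w$, where $\tau_w\le\tau_0$ represents $H$ on $\cvx_n^\ell$. If $\tau\le\tau_0$, the measure on $\Xi_w$ representing $R_\tau$ is at most $\sigma_w'$. It is therefore at most $\sigma_w$ if and only if it is at most $\sigma_w\wedge\sigma_w'$. In other words, $F-R_\tau$ is increasing on $\cvx_w$ if and only if $H-R_\tau$ is, which happens if and only if $\tau\le\tau_w$. So the infimum $\tau_*$ of all the measures $\tau_w$ is the largest element of $\mathcal M$.

Put $F_s=F-R_{\tau_*}$ on $\DD_F$. By Lemma \ref{lem:ideal} and Theorem \ref{thm:main}, every real-valued measurable, linear and increasing functional on $\DD_F$ has the form $R_\tau$. If $F_s-R_\tau$ is increasing, then $\tau_*+\tau\in\mathcal M$ and so $\tau=0$. Thus $F_s$ is singular. If $F=R_\tau+F_s'$ is another decomposition, then $\tau\in\mathcal M$ and $F_s'=R_{\tau_*-\tau}+F_s$. As $F_s'$ is singular, $\tau=\tau_*$.
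\end{proof}

In the examples seen so far the singular part detects fast growth at infinity. One might therefore hope to replace measurability by a bound of $F$ in terms of $R_F$. This is not possible.

\begin{example}\label{ex:bounded}
In $\RR^4=\mathbb C^2$ let $\gamma(t)=(e^{it},e^{2it})$ and $\gamma_s(t)=\frac12(\gamma(t)+\gamma(t+s))$. Let $s_k=\pi+1/k$, fix a free ultrafilter $\mathcal U$, and define a linear and increasing functional by
\[
F(\phi)=\int_0^{2\pi}\phi(\gamma(t))\dd t+\lim_{\mathcal U}\int_0^{2\pi}\phi(\gamma_{s_k}(t))\dd t.
\]
Testing on Lipschitz functions shows that $R_F(\phi)=\int\phi\circ\gamma+\int\phi\circ\gamma_\pi$. By convexity, $R_F\le F\le2R_F$ on non-negative functions. In particular $F$ and $R_F$ are finite on the same functions.

Let $\phi$ be the supremum of all affine functions which are at most $1$ on $\gamma$ and at most $0$ on $\gamma_\pi$. For fixed $t$ and $k$ there is an affine function $\ell$ with
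\[
\ell(\gamma(u))=(1-\cos(u-t))(1-\cos(u-t-s_k)).
\]
It is non-negative on $\gamma$, strictly positive on the compact curve $\gamma_\pi$, and zero at $\gamma_{s_k}(t)$. Using $1-C\ell$ with $C$ large, we see that $\phi=1$ on every curve $\gamma_{s_k}$, while $\phi=0$ on $\gamma_\pi$. Hence $F(\phi)=R_F(\phi)+2\pi<\infty$.
\end{example}

\section{Surface area measures}\label{sec:surface}

For $f,g\in\lc_n$ with $0<\int g<\infty$, the first variation of the integral is
\[
\delta(g,f)=\lim_{t\to0^+}\frac{\int g\star(t\cdot f)-\int g}t.
\]
We use two known results, which complete earlier work of Colesanti and Fragal\`a \cite{CF} and of Cordero-Erausquin and Klartag \cite{CK}.

\begin{thm}[Rotem \cite{Rot2}; Falah--Rotem \cite{FR}]\label{thm:known}
Every $g\in\lc_n$ with $0<\int g<\infty$ has finite surface area measures $\mu_g$ on $\RR^n$ and $\nu_g$ on $\Sph$ such that
\[
\delta(g,f)=\int_{\RR^n}h_f\dd\mu_g+\int_{\Sph}h_{K_f}\dd\nu_g\qquad\text{for all }f\in\lc_n.
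\]
A pair $(\mu,\nu)$ of finite Borel measures equals $(\mu_g,\nu_g)$ for some such $g$ if and only if $\mu\ne0$, $\mu$ has a finite first moment, $\int x\dd\mu+\int x\dd\nu=0$, and $\mu$ and $\nu$ are not supported on a common hyperplane. The function $g$ is then unique up to translations.
\end{thm}

In \cite[Section 6]{Rot}, certain functionals on super-coercive functions were identified as first variations. We can now do this on any ideal containing $\oo_{B_2^n}$, with no continuity assumption.

\begin{thm}
Let $\DD\subseteq\lc_n$ be an ideal containing $\oo_{B_2^n}$, and let $F:\DD\to\RR$. Then $F=\delta(g,\cdot)$ on $\DD$ for some $g\in\lc_n$ with $0<\int g<\infty$ if and only if $F$ is linear, increasing and measurable, and for all $p\ne0$,
\[
F(e\oo_{\{0\}})>0,\qquad F(\oo_{\{p\}})=0,\qquad F(\oo_{[-p,p]})>0.
\]
The function $g$ is unique up to translations.
\end{thm}

\begin{proof}
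By Lemma \ref{lem:ideal} and Theorem \ref{thm:main}, $F$ is linear, increasing and measurable if and only if it is the restriction of a Riesz functional with $V=\RR^n$. The pair $(\mu,\nu)$ is then unique. The three functions in the statement have support functions $1$, $\ip p\cdot$ and $|\ip p\cdot|$. So the three conditions read
\[
\mu(\RR^n)>0,\qquad\int\ip px\dd(\mu+\nu)=0,\qquad\int|\ip px|\dd(\mu+\nu)>0.
\]
Since a hyperplane carrying a non-zero centered measure passes through the origin, these are the conditions of Theorem \ref{thm:known}.
\end{proof}

\end{document}
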